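# On the ribbon-shaped ground states of particles with phase-dependent interaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

The breather model of particles leads to a pair potential that depends on the cosine of the difference of frozen vibration phases. Salimov and Ekomasov observed numerically that such a "liquid" stretches and sorts itself by phase. We prove this effect for short-range interactions and find its exact law on the square lattice. Let $J$ be the phase coupling measured in units of the cohesion. A drop of $N$ particles keeps an asymptotically minimal perimeter when $J\ll\sqrt N$. For $\sqrt N\ll J\ll N^2/\log^3N$ every ground state consists of phase-sorted ribbons of total length $L=(4\pi^2JN)^{1/3}$ and width $N/L$, and its excess energy is asymptotically $3L/2$. The same threshold and exponent hold for hard discs in the plane.

**Keywords**: breather, frozen phases, ground state, isoperimetric inequality, Helium-II anomalous flow.

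## 1. Introduction

Breathers bound to moving impurities can serve as models of particles. Two such objects attract when they vibrate in phase and repel in antiphase. Salimov and Ekomasov [1] reduced this picture to point particles with fixed random phases, adding a term proportional to $\cos(\phi_i-\phi_j)$ to a potential of Lennard-Jones type. In their simulation of 144 particles, similar phases gathered together and the round drop became extended. They compared this with the outflow of Helium-II.

Related patterns are known in other models. Swarmalators with frozen phases form phase-ordered annuli and rings [2,3], and they form bars when the interaction is cut off at a finite distance [4]. Sorting by fixed discrete labels is studied in [5]. Segment-specific adhesion elongates a tissue in the simulations of [6]. These works rest on simulation or on the analysis of particular stationary states. Rigorous results on optimal shapes exist for identical particles [7,8] and for two species [9], where the shapes are compact. We know of no earlier proof that a continuum of phases forces the global energy minimum to be extended.

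Below we determine the threshold of this effect, the energy, and the length, width and phase profile of the resulting state. No shape is assumed in advance, so rings, separate droplets and perforated clusters all compete.

The main tool is a new inequality, formula (10), between the perimeter of a lattice set and the sum of squared label differences over its bonds. This sum has been studied for fixed graphs [10,11], whereas here the graph varies too. The proof starts from the Loomis–Whitney count of rows and columns [12], applied in time as in lower bounds for memory traffic [13]. It uses a potential function in the sense of [14].

## 2. Main equations and results

Let us consider $N$ particles with fixed phases and the energy

$$H=\sum_{i<j}\Big[V(r_{ij})+J\,(1-\cos\phi_{ij})\,W(r_{ij})\Big],\qquad J>0,\quad W\ge0. \tag{1}$$

Here $\phi_{ij}\in[0,\pi]$ is the distance between $\phi_i$ and $\phi_j$ on the circle. As in [1], this is a radial potential plus a radial function times $\cos\phi_{ij}$. We choose the sign so that equal phases attract, following the text of [1]; its formula (11) is printed with the opposite sign. Unlike the function $1/(1+r)$ used there, our $W$ has short range.

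Put

$$L=(4\pi^2JN)^{1/3},\qquad w=\frac NL,\qquad \varepsilon=\frac wL+\sqrt{\frac{\log N}{w}}. \tag{2}$$

Then $J=N^2/(4\pi^2w^3)$. The range $\sqrt N\ll J\ll N^2/\log^3N$ is the range $\log N\ll w\ll\sqrt N$, and in it $\varepsilon\to0$. All limits are taken as $N\to\infty$. The letters $c,C$ denote positive constants independent of $N$ and $J$.

The phases are independent and uniform. For an arc running from one phase to another, let $2\pi t/N$ be its length and $d-1$ the number of phases inside it. Given the two ends, $d-1$ is binomial with parameters $N-2$ and $t/N$. By Bernstein's inequality and a union bound, with probability at least $1-1/N$ all such arcs satisfy

$$|d-t|\le C\big(\sqrt{t\log N}+\log N\big). \tag{3}$$

We assume (3) from now on and use nothing else about the phases. When $\varepsilon\le1$ it gives

$$|d-t|\le C\varepsilon\,(t+w). \tag{4}$$

First let the particles occupy distinct sites of $\mathbb Z^2$. Take $V(1)=-1$, $W(1)=1$, and $V=W=0$ at larger distances. A *bond* is a pair of neighbouring particles. A *chain* is a maximal horizontal or vertical run of particles, possibly of length one. If there are $\ell_0$ chains, then there are $2N-\ell_0$ bonds and the perimeter is $2\ell_0$. The excess energy is

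$$E=H+2N=\ell_0+J\sum_{\rm bonds}(1-\cos\phi_{ij}). \tag{5}$$

**Theorem 1.** *If $J\ll\sqrt N$, then $\min E=2\sqrt N(1+o(1))$ and ground states have perimeter $4\sqrt N(1+o(1))$. If $\sqrt N\ll J\ll N^2/\log^3N$, then*

$$\min E=\tfrac32\,(4\pi^2JN)^{1/3}\,\big(1+O(\varepsilon)\big).$$

**Theorem 2.** *In the second range, let $\varepsilon\le\delta\to0$, and consider any configuration with $E\le(\frac32+\delta)L$. Ground states qualify with $\delta=C\varepsilon$. Then:*

*(a) The perimeter is $2L(1+O(\sqrt\delta))$.*

*(b) All but $C\delta N$ particles lie on a family of at most $C\delta L$ chains.*

*(c) For all but $o(N)$ particles, one of the two chains through the particle has length $\gg w$ and the other has length $(1+o(1))w$. The phase difference to the next particle is $(1+o(1))\,2\pi/L$ along the first chain and $o(1/L)$ along the second.*

By (b), at least half of the particles of a ground state lie on straight chains of length at least $cw/\varepsilon$. This length greatly exceeds the size $\sqrt N$ of a compact drop whenever $\sqrt N\ll J\ll N/\log N$. For $\sqrt N\ll J\le N^{3/4}$ we have $\varepsilon\le2w/L$, so these chains have length at least $cL$. No connected cluster has diameter above $\ell_0$. In that range the largest cluster therefore has diameter of exact order $(JN)^{1/3}$.

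**The inequality for rows and columns.** An *array* consists of cells numbered $1,\dots,N$ and two partitions of them, into rows and into columns, such that a row and a column share at most one cell. Rows and columns are called *lines*, and $\ell$ is their total number.

A line is *active* at $i$ if its first cell is $\le i$ and its last cell is $\ge i$. Let $X_i$ and $Y_i$ count the active columns and rows, and put $\rho_i=(X_i^2+Y_i^2)^{1/2}$. Let $Q_i$ count the pairs (active row, active column) that do not meet in any of the cells $1,\dots,i-1$. Write $Z_i=(X_i,Y_i,Q_i)$ and $Z_{N+1}=0$.

For $x,y\ge0$ and $0\le q\le xy$, put

$$u=xy-q,\qquad M=\max(x,y),\qquad \mu=\max\big(M,\sqrt{2q},\sqrt{2u}\big).$$

Note that $\mu\le(x^2+y^2)^{1/2}$. Define $F(0)=0$ and

$$F(x,y,q)=\begin{cases}\sqrt{2q}, & 2q\ge M^2,\\ x+y-\sqrt{2u}, & 2u\ge M^2,\\ M/2+q/M, & 2q\le M^2\text{ and }2u\le M^2.\end{cases} \tag{6}$$

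The formulas agree on common boundaries, so $F$ is continuous. Let $o_i$ be the number of lines whose first cell is $i$, with $o_{N+1}=0$. Set

$$s_i=o_{i+1}-\frac1{\rho_i}+F(Z_i)-F(Z_{i+1}). \tag{7}$$

**Lemma 1.** *In every array $s_i\ge0$, and*

$$\sum_i\frac1{\rho_i}+\sum_i s_i\le\ell. \tag{8}$$

*Moreover $s_i\ge(\mu(Z_i)^2+2)^{-1/2}-1/\rho_i$. If a row starts at $i+1$ and $4(X_i+1)\le Y_i-1$, then $s_i\ge\frac14$. The same holds with rows and columns exchanged.*

*Proof.* In all three regions $F_q=1/\mu$. The other derivatives are as follows, with the third region written for $y\ge x$.

| region | $F_x$ | $F_y$ | $F_x+yF_q$ | $F_y+xF_q$ |
|---|---|---|---|---|
| first | $0$ | $0$ | $y/\mu$ | $x/\mu$ |
| second | $1-y/\mu$ | $1-x/\mu$ | $1$ | $1$ |
| third | $0$ | $\frac12-q/y^2$ | $1$ | $\frac12+u/y^2$ |

All entries lie in $[0,1]$. We pass from $Z_i$ to $Z_{i+1}$ by the following moves, each along a straight segment in the domain of $F$.

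1. Use cell $i$, which lowers $q$ by one. Along this move $\mu\le\rho_i$ and $\mu^2\le\mu(Z_i)^2+2$. So $F$ drops by at least $1/\rho_i$, and also by at least $(\mu(Z_i)^2+2)^{-1/2}$.
2. Remove, one at a time, the lines whose last cell is $i$. This lowers $x$ or $y$ and does not raise $q$. So $F$ does not increase.
3. Add, one at a time, the lines whose first cell is $i+1$. A column changes the state by $(1,0,y)$ and a row changes it by $(0,1,x)$. Each raises $F$ by at most $1$.

If $x\le y/4$ throughout the addition of a row, the state is in the third region and $F$ rises by at most $\frac34$. This proves all the lower bounds on $s_i$. Summing (7) and using $o_1=2$ and $F(Z_1)=\sqrt2$ gives (8). ∎

Now suppose that every line is a path of bonds. For a bond let $d$ be the absolute difference of the numbers of its ends. Write $\|d\|^2=\sum_{\rm bonds}d^2$ and $\|\rho\|^2=\sum_i\rho_i^2$.

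**Lemma 2.** *We have*

$$\|\rho\|\le\|d\|+\sqrt{2N}. \tag{9}$$

*Proof.* Reorder each row increasingly. This does not increase its sum of $d^2$, because each gap between consecutive numbers in the row is covered by some original bond.

To each new bond $i<j$ assign the set $I=\{i,\dots,j-1\}$. These sets have distinct left ends. Let $Y'_k$ be the number of them that contain $k$, so that $Y_k\le Y'_k+1$. The overlaps of a given $I$ with the sets that start later total at most $|I|(|I|-1)/2$. Hence

$$\sum_k(Y'_k)^2=\sum_{I,I'}|I\cap I'|\le\sum_I|I|^2\le\sum_{\text{row bonds}}d^2.$$

The same holds for columns, and Minkowski's inequality gives (9). ∎

Hölder's inequality gives $N^{3/2}\le\|\rho\|\sum_i1/\rho_i$. So for every $N$-point subset of $\mathbb Z^2$ and every numbering of it,

$$\ell_0\,\big(\|d\|+\sqrt{2N}\big)\ge N^{3/2}. \tag{10}$$

Strips of height $n$, with $1\ll n\ll\sqrt N$, numbered column by column, give asymptotic equality.

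**Proof of Theorem 1.** For the upper bounds, fill successive columns of height $n$ in order of increasing phase. Then $\ell_0\le n+N/n+1$. Horizontal bonds have $d=n$ and vertical bonds have $d=1$. A bond spanning an arc of length $2\pi t/N$ has phase energy at most $t^2/(2w^3)$.

With $n=\lceil\sqrt N\rceil$, (3) gives $E\le2\sqrt N+O(1+J)$. The numbers of horizontal and vertical chains always have product at least $N$, so $\ell_0\ge2\sqrt N$. This proves the first statement.

With $n=\lceil w\rceil$, (4) gives $E\le L+L/2+C\varepsilon L$.

For the matching lower bound, take any configuration with $E\le2L$. We cut bonds in two stages.

First cut the $n_1$ bonds with $J(1-\cos\phi_{ij})\ge2$. Since $1-\cos\phi\ge2\phi^2/\pi^2$, the remaining bonds satisfy

$$\phi_{ij}^2\le\pi^2/J,\qquad \sum\phi_{ij}^2\le CL/J.$$

Next consider a uniformly random point of the phase circle. On average it lies on the short arcs of

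$$\frac1{2\pi}\sum\phi_{ij}\le C\sqrt{NL/J}\le Cw$$

of these bonds. Choose a point, distinct from all phases, that lies on $n_2\le Cw$ arcs, and cut those bonds too.

Number the particles by phase, starting from this point. The pieces of the chains now form an array with $\ell=\ell_0+n_1+n_2$ lines. A retained bond has $t=N\phi_{ij}/2\pi\le\pi w^{3/2}$, and

$$J(1-\cos\phi_{ij})\ge\Big(1-\frac1J\Big)\frac{t^2}{2w^3}.$$

Here $1/J\le\varepsilon$ for large $N$. In particular $\sum t^2\le Cw^2N$. By (4) and (9),

$$\|d\|^2\le\sum t^2+C\varepsilon w^2N,\qquad \|\rho\|^2\le\|d\|^2+C\varepsilon w^2N. \tag{11}$$

Since $n_2\le C\varepsilon L$, it follows from (5) that

$$E+C\varepsilon L\ge n_1+\ell+\frac{\|d\|^2}{2w^3}. \tag{12}$$

Define

$$h(r)=\frac1r+\frac{r^2}2-\frac32=\frac{(r-1)^2(r+2)}{2r},\qquad e_i=s_i+\frac{h(\rho_i/w)}{w}\ge0.$$

Inserting (8) and (11) into (12), we obtain

$$E+C\varepsilon L\ge\tfrac32L+n_1+\sum_ie_i. \tag{13}$$

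This is the required lower bound. ∎

**The shape of the liquid.** The terms $e_i$ in (13) measure the local deviation from a ribbon. A *block* is a set of $m=\lceil w^2\rceil$ consecutive cells.

**Lemma 3.** *For each $\kappa\in(0,\frac1{10}]$ there is $\eta>0$ with the following property. Suppose that $w\ge1/\eta$ and that $\sum e_i\le\eta w$ over three consecutive blocks of an array. Then either*

$$X_i\le\kappa w,\qquad |Y_i-w|\le\kappa w \tag{14}$$

*throughout the middle block, or the same holds with $X$ and $Y$ exchanged.*

*Proof.* Suppose this fails along a sequence with $\eta\to0$. Rescale the index by $m$ to a time $\tau\in[0,3)$, and put

$$z(\tau)=(x,y,q)=(X/w,\;Y/w,\;Q/w^2).$$

Let $\alpha(\tau)$ and $\beta(\tau)$ be the numbers of columns and rows started so far, divided by $w$. This rescaling divides $F$ and $\mu$ by $w$.

The hypothesis gives $ws_i\to0$ and $h(\rho_i/w)\to0$ in $L^1(0,3)$. Hence $w/\rho_i\to1$ in $L^1$. By Lemma 1, along a subsequence, $x^2+y^2\to1$ and $\mu(z)\to1$ almost everywhere.

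For increments between times $\tau<\tau'$ we have, up to $o(1)$,

$$\Delta x\le\Delta\alpha,\qquad \Delta y\le\Delta\beta,\qquad \Delta\alpha+\Delta\beta=\Delta\tau+\Delta F, \tag{15}$$

$$\Delta q+\Delta\tau\le y(\tau)\Delta\alpha+x(\tau)\Delta\beta+\Delta\alpha\,\Delta\beta. \tag{16}$$

The equality in (15) is the sum of (7). Inequality (16) holds because each cell consumes one unused row–column pair, and each new pair contains a newly started line.

Choose $\tau_0<\frac12$ and $\tau_1>\frac52$ at which $x^2+y^2\to1$. By (15), the increments of $\alpha$ and $\beta$ on $[\tau_0,\tau_1]$ are bounded. The coordinates of $z$ increase only when a line starts, so they have uniformly bounded variation there. By Helly's theorem we may pass to a pointwise limit, which satisfies (15) and (16) exactly.

The equations $x^2+y^2=1=\mu$ have only four solutions:

$$(0,1,0),\quad(1,0,0),\quad(2^{-1/2},2^{-1/2},0),\quad(2^{-1/2},2^{-1/2},\tfrac12).$$

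The limit has bounded variation, so outside a null set it is a step function with these values. We use only times outside that null set.

Within one step, $\Delta\alpha+\Delta\beta=\Delta\tau$ and $\Delta q=0$. For either of the last two values, (16) would give $\Delta\tau\le\Delta\tau/\sqrt2+(\Delta\tau)^2/4$. This is false for small $\Delta\tau$, so only the first two values occur.

Both have $F=\frac12$, so $\Delta\alpha+\Delta\beta=\Delta\tau$ also across steps. By (15), neither $x$ nor $y$ can jump upwards. The limit is therefore constant, say $(0,1,0)$.

Take a finite grid of times surrounding $[1,2]$, with mesh at most $\kappa/2$. For an index $i$ between adjacent grid times $\tau<\tau'$, before the limit,

$$X_i/w\le x(\tau)+\Delta\alpha,\qquad y(\tau')-\Delta\beta\le Y_i/w\le y(\tau)+\Delta\beta.$$

So (14) holds far along the sequence, a contradiction. ∎

**Proof of Theorem 2.** Use the array constructed for Theorem 1. By (13),

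$$n_1+\sum e_i\le C\delta L.$$

Since $h(r)\ge(r-1)^2/2$, we get $\sum(\rho_i/w-1)^2\le C\delta N$. Thus $\|\rho\|^2\ge(1-C\sqrt\delta)w^2N$. By (8) and $1/r\ge2-r$, also $\ell\ge(1-C\sqrt\delta)L$. Comparing these bounds with (11) and (12) gives

$$\ell=L\big(1+O(\sqrt\delta)\big),\qquad \|d\|^2=w^2N\big(1+O(\sqrt\delta)\big). \tag{17}$$

As $\ell-\ell_0\le C\delta L$, this proves (a).

Fix $\kappa\in(0,\frac1{10}]$. Divide the cells into consecutive blocks and a remainder. Call a block *good* if it is the middle one of a triple satisfying the hypothesis of Lemma 3. The other blocks and the remainder are *bad*. Their number is $n_b\le C_\kappa\delta L/w$, and they contain at most $C_\kappa\delta N$ particles.

A *stretch* is a maximal run of good blocks. There are at most $n_b$ stretches. Since $X_i$ and $Y_i$ change by at most one per step, the same alternative of Lemma 3 holds throughout a stretch. In case (14) we call its rows *longitudinal* and its columns *transverse*. In the other case we exchange the names.

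At most $2wn_b$ longitudinal lines are active at the first cells of stretches. By the last part of Lemma 1, at most $4\sum s_i$ more start inside stretches. So at most $C_\kappa\delta L$ longitudinal lines cover all the stretches. Taking $\kappa=\frac1{10}$ proves (b). For any fixed $\kappa$, those of these lines that are shorter than $w/\sqrt\delta$ contain $o(N)$ particles. This gives the first assertion of (c).

For the width, call the part of a transverse line inside a stretch a *piece*, and let $a$ be its number of cells. These cells lie on distinct longitudinal lines. At most $(1+\kappa)w$ of those lines are active at the first cell of the piece. Each of the others starts inside the stretch while the transverse line is active. At most $\kappa w$ transverse lines are active at once, so

$$\sum_{\rm pieces}\big(a-(1+\kappa)w\big)_+\le\kappa w\cdot C_\kappa\delta L=o(N).$$

There are at most $\ell+\kappa wn_b=L(1+o(1))$ pieces, and $\sum a=N-o(N)$. It follows that

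$$\sum|a-w|\le2\kappa N+o(N).$$

Hence the pieces with $|a-w|>\sqrt\kappa\,w$ contain at most $4\sqrt\kappa N+o(N)$ particles.

A piece is a whole chain unless its line is active at an end of its stretch or ends at a cut bond. There are at most $2\kappa wn_b+2(n_1+n_2)=o(L)$ such exceptions. Those with $a\le2w$ contain $o(N)$ particles.

For the phases, assign each retained bond to its left or lower end. Let $B$ be the set of bonds assigned to a particle in a stretch and longitudinal for that stretch. Then $|B|\le N$.

Retained bonds have $d\le Cw^{3/2}$. All but $o(N)$ indices $k$ lie in a stretch and farther than this from its ends. For each such $k$, at least $(1-\kappa)w-1$ bonds $i<j$ of $B$ satisfy $i\le k<j$. Thus $\sum_Bd\ge(1-\kappa-o(1))wN$. By (17),

$$\sum_{B}(d-w)^2+\sum_{\text{retained}\setminus B}d^2=\|d\|^2-2w\sum_Bd+w^2|B|\le(2\kappa+o(1))\,w^2N.$$

All but $O(L)$ particles have retained bonds both to the right and upwards. So for all but $(C\sqrt\kappa+o(1))N$ particles, the longitudinal bond has $|d-w|\le\kappa^{1/4}w$ and the transverse bond has $d\le\kappa^{1/4}w$.

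By (4) the same holds for $t$, up to $o(w)$. The value $t=w$ is the phase difference $2\pi/L$. Letting $\kappa\to0$ slowly completes (c). ∎

**Particles in the plane.** The effect does not depend on the lattice. Let the positions be arbitrary, with $V(r)=+\infty$ for $r<1$. Fix $r_0,r_1\ge1$, and call two particles *neighbours* if their distance is at most $r_1$.

A particle is *enclosed* by a set of its neighbours if their open discs of radius $r_0$ cover its own circle of radius $r_0$. Let $P$ be the number of surface particles, that is, of particles not enclosed by their neighbours. We make three assumptions, for some constants $e_0$ and $c_0>0$.

- **(A)** Every configuration has $\sum V\ge-e_0N+c_0P$.
- **(B)** On some lattice $G$, filling successive columns of height $n\le\sqrt N+1$ gives $\sum V\le-e_0N+C(n+N/n)$.
- **(C)** $W\ge c_0$ on $[1,r_1]$, and $\sum_{g\in G\setminus\{0\}}|g|^2W(|g|)<\infty$.

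The first two say that $V$ forms a crystal with positive surface tension. They hold for the sticky discs of [7], where $V(1)=-1$ and $V(r)=0$ for $r>1$. Indeed, take $r_0=r_1=1$, $e_0=3$, $c_0=\frac12$ and $G$ triangular. A disc has at most six contacts, and a disc with six contacts is enclosed. Assumption (C) then allows any exponentially decaying $W\ge0$ with $W(1)=1$.

**Theorem 3.** *Assume (A)–(C) and $J\ll N^2/\log^3N$. Put $E=H+e_0N$ and $\Lambda=\max(\sqrt N,L)$. Then $c\Lambda\le\inf E\le C\Lambda$. Every configuration with $E\le2\inf E$ has $c\Lambda\le P\le C\Lambda$.*

*Proof.* Fill columns of height $n=\lceil\min(w,\sqrt N)\rceil$ in order of phase. By (3), particles separated by $g\in G$ have $\phi_{ij}\le Cn|g|/N$. Hence

$$E\le C\big(n+N/n+Jn^2/N\big)\le C\Lambda.$$

Now take any configuration with $E\le2C\Lambda$. By (A), $P\le C'\Lambda$. We average an isoperimetric bound over windows of phase, as is usual in numbering problems [15].

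For a set $S$ of particles, let $P_S$ count its members not enclosed by their neighbours in $S$. The union of the discs of radius $r_0$ about $S$ has area at least $\pi|S|/4$ and perimeter at most $2\pi r_0P_S$. The isoperimetric inequality gives

$$P_S\ge\frac{\sqrt{|S|}}{2r_0}. \tag{18}$$

In particular $P\ge\sqrt N/(2r_0)$.

Put $\nu=(N/8r_0P)^2$, so that $\log N\ll\nu\le N/16$. Let $S$ be the set of particles whose phases lie in a uniformly random arc of length $2\pi\nu/N$. By (3), always $|S|\ge\nu/2$. Each particle counted by $P_S$ is a surface particle or has a neighbour outside $S$. Averaging (18) gives

$$\frac{\sqrt{\nu/2}}{2r_0}\le\frac{\nu P}N+\frac1\pi\sum_{\rm neighbours}\phi_{ij}.$$

The first term on the right equals $\sqrt\nu/(8r_0)$. Therefore $\sum\phi_{ij}\ge cN/P$.

The hard core allows at most $CN$ pairs of neighbours. By the Cauchy–Schwarz inequality, (A) and (C),

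$$E\ge c_0P+c\,JN/P^2.$$

If $\Lambda=L$, this forces $P\ge cL$. If $\Lambda=\sqrt N$, we already have $P\ge c\Lambda$. In both cases $E\ge c_0P\ge c\Lambda$. ∎

These results make quantitative the two properties that [1] compares with Helium-II.

The first is spreading. In the ribbon range on the lattice, the perimeter of the liquid exceeds its minimum value by the asymptotic factor $\frac12(4\pi^2J)^{1/3}N^{-1/6}$, which is unbounded. At a fixed large $J$ the ribbons occur for $\sqrt J\,\log^{3/2}J\ll N\ll J^2$. Drops with $N\gg J^2$ are compact again.

The second is binding. A bond between two randomly chosen particles has mean energy $J-1$. After sorting, the energy per particle is $-2+(1+o(1))\,3/(2w)$. The liquid thus recovers almost all the binding available to particles of equal phase.

## 3. Conclusion

For short-range interactions, stretching and phase sorting are properties of the global energy minimum. They set in at $J\asymp\sqrt N$, and above this threshold the border of the liquid grows as $(JN)^{1/3}$. On the square lattice we have also found the exact leading constants and the local form of all nearly optimal states.

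The theorems concern energy minima, and they say nothing about the relaxation dynamics. They do not cover the particular soft-core potential with the tail $1/(1+r)$ simulated in [1]. The exact constant for discs in the plane also remains open.
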